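\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Sharp uniqueness and flux ranges for radial Liouville systems of Toda-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The construction of non-topological Chern--Simons vortices leads to the planar system
\[
\begin{cases}
-\Delta u_1=e^{u_1}-\tau_1e^{u_2}-4\pi N_1\delta_0,\\
-\Delta u_2=e^{u_2}-\tau_2e^{u_1}-4\pi N_2\delta_0,
\end{cases}
\qquad \beta_i=\frac1{2\pi}\int_{\R^2}e^{u_i},
\]
with $\tau_i>0$, $\tau_1\tau_2<1$ and $N_i>-1$. For all these parameters we compute the two ends of the curve of radial flux pairs $(\beta_1,\beta_2)$. If $\tau_1\tau_2\le\frac14$, or if $\tau_1,\tau_2\ge\frac12$ and $\tau_1\tau_2\le\frac12$, we give explicit necessary and sufficient conditions for all radial solutions to be non-degenerate and determined by their fluxes up to scaling. The same conditions decide whether the flux pairs fill exactly the open arc between the two ends.

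For the symmetric system studied by Poliakovsky and Tarantello, this proves their uniqueness conjecture and extends it, apart from the Toda value $\tau=\frac12$, up to a sharp threshold $\tau_*>\frac12$. It also shows that their flux range needs to be corrected for every $\tau>\tau_*$.
\end{abstract}

\section{Introduction}

Self-dual vortices in non-abelian Chern--Simons theories, such as Gudnason's model \cite{gud}, are governed by planar elliptic systems with exponential nonlinearities. The method of Chae and Imanuvilov \cite{ci} looks for non-topological vortices near solutions of a scale invariant limit, which here is a singular Liouville system. To apply it, one needs to know which fluxes the limit system admits, and whether its solutions are non-degenerate.

For cooperative systems, uniqueness and non-degeneracy of radial solutions are known, see Lin and Zhang \cite{lz1,lz2} and the recent account in \cite{clz}. Among competitive systems, the integrable Toda systems are classified in \cite{jw,lwy,nie}. Their fluxes take a single value.

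The closest work to ours is that of Poliakovsky and Tarantello \cite{pt}. They consider a symmetric competitive system with coupling $\tau\in(0,1)$ and one singular source, and state the exact range of radial flux pairs for every $\tau$. They conjecture uniqueness and non-degeneracy for $\tau$ below an explicit value $\tau_0<\frac12$. Some restriction on $\tau$ is to be expected: without sources, Gladiali, Grossi and Wei \cite{ggw} found radial bifurcations at $\tau=\frac57,\frac9{11},\dots$. Likewise, uniqueness and multiplicity both occur for the weighted scalar equation obtained when one coupling vanishes, see \cite{lin,det,pt0}.

We treat two independent couplings and two sources. We reduce the linearised system to one second order equation, for which we find explicit comparison functions. This gives non-degeneracy up to thresholds at which one more bubble appears in a blow-up limit. An oscillation argument shows that these thresholds are sharp.

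The blow-up limits are towers of bubbles whose masses follow a reflection law. Such towers were constructed on bounded domains by Battaglia and Pistoia \cite{bp}, and viewing exponential potentials as reflecting walls is a classical idea, see \cite{bog}. From \cite{pt} we take the shooting formulation, the identities \eqref{AB}, and the idea of bounding fluxes by a monotone cubic quantity.

\section{Preliminaries and Statement of the Main Results}

Writing $u_i=v_i+2N_i\log|z|$, we consider continuous radial solutions of
\begin{equation}\label{sys}
\begin{cases}
-\Delta v_1=|z|^{2N_1}e^{v_1}-\tau_1|z|^{2N_2}e^{v_2},\\
-\Delta v_2=|z|^{2N_2}e^{v_2}-\tau_2|z|^{2N_1}e^{v_1},
\end{cases}
\qquad \beta_i=\frac1{2\pi}\int_{\R^2}|z|^{2N_i}e^{v_i}.
\end{equation}
Throughout, $N_i>-1$, $\tau_i>0$ and $\tau_1\tau_2<1$. The last condition is necessary for finite fluxes \cite{pt}. We set
\[
a=2\tau_1,\quad b=2\tau_2,\quad \mu_i=N_i+1,\quad \sigma_i=\beta_i/4,
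\]
\[
\sigma_1^*=\mu_1+a\mu_2,\qquad \sigma_2^*=\mu_2+b\mu_1 .
\]
Problem \eqref{sys} is invariant under the scaling $v_i(r)\mapsto v_i(\lambda r)+2\mu_i\log\lambda$. We call a solution \emph{non-degenerate} if every bounded radial solution of the linearised system is a multiple of $(rv_1'+2\mu_1,\,rv_2'+2\mu_2)$.

For $f=(f_1,f_2)\in\R^2$ let
\begin{equation}\label{pE}
\begin{gathered}
p_1=\mu_1-2f_1+af_2,\qquad p_2=\mu_2-2f_2+bf_1,\\
E=bf_1(\mu_1-f_1)+af_2(\mu_2-f_2)+abf_1f_2 .
\end{gathered}
\end{equation}
Then $E$ is strictly concave and $\nabla E=(bp_1,ap_2)$. The Pohozaev identity and the integrability conditions read
\begin{equation}\label{arc}
E(\sigma)=0,\qquad p_1(\sigma)<0,\qquad p_2(\sigma)<0,
\end{equation}
see Lemma \ref{basic}. Define $\theta\in(0,\frac\pi2)$, $\varphi\in(0,\theta)$ and $C>0$ by
\[
\cos\theta=\sqrt{\tau_1\tau_2},\qquad \sqrt b\,\mu_1=C\sin\varphi,\qquad \sqrt a\,\mu_2=C\sin(\theta-\varphi).
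\]
Since $bp_1^2+abp_1p_2+ap_2^2+(4-ab)E\equiv C^2\sin^2\theta$, the ellipse $\{E=0\}$ is parametrised by
\begin{equation}\label{xi}
\sqrt b\,p_1=C\sin\xi,\qquad \sqrt a\,p_2=C\sin(\theta-\xi),\qquad \xi\in\R/2\pi\mathbb Z .
\end{equation}
The arc \eqref{arc} corresponds to $\xi=\pi+\psi$ with $0<\psi<\theta$, that is,
\begin{equation}\label{flux}
\beta_1=\frac{2C\,[\cos(\theta-\varphi)+\cos(\theta-\psi)]}{\sqrt b\,\sin\theta},\qquad
\beta_2=\frac{2C\,[\cos\varphi+\cos\psi]}{\sqrt a\,\sin\theta}.
\end{equation}
Thus $\beta_1$ increases and $\beta_2$ decreases with $\psi$.

Up to scaling, each radial solution has $v_1(0)=0$ and $v_2(0)=-\alpha$ for exactly one $\alpha\in\R$. We write $\psi(\alpha)$ for the angle of its flux pair.

\begin{theo}\label{limits}
For all admissible parameters,
\[
\lim_{\alpha\to\pm\infty}\psi(\alpha)=\psi_\pm:=\operatorname{dist}(\varphi\mp\pi,\,2\theta\mathbb Z).
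\]
In particular, every angle strictly between $\psi_+$ and $\psi_-$ gives through \eqref{flux} the flux pair of a radial solution.
\end{theo}

Our main result says when these are the only flux pairs, and when each is attained once. We leave out $(a,b)=(1,1),(1,2),(2,1)$. These are the Toda systems of types $A_2$ and $B_2$, for which $\psi$ is constant.

\begin{theo}\label{main}
Let $(a,b)\notin\{(1,1),(1,2),(2,1)\}$, and assume that
\begin{equation}\label{region}
ab\le1,\qquad\text{or}\qquad a,b\ge1\ \text{ and }\ ab\le2 .
\end{equation}
The following are equivalent.
\begin{itemize}
\item[(i)] The range of $\psi$ is the open interval with endpoints $\psi_\pm$.
\item[(ii)] Two radial solutions with the same flux pair differ by a scaling.
\item[(iii)] Every radial solution is non-degenerate.
\item[(iv)] One of the following holds:
\begin{itemize}
\item[(U1)] $a\le1$ and $b\le1$;
\item[(U2)] $b>1$ and $b\sigma_1^*\le\mu_2$, or $a>1$ and $a\sigma_2^*\le\mu_1$;
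\item[(U3)] $\min\{a,b\}=1$;
\item[(U4)] $a,b>1$ and $\mu_i\le(2-ab)\sigma_i^*$ for $i=1,2$.
\end{itemize}
\end{itemize}
When they hold, \eqref{sys} has a radial solution if and only if $\sigma=\beta/4$ satisfies \eqref{arc} and
\begin{equation}\label{range}
\begin{aligned}
\max\{\mu_1,\ a\sigma_2^*\}&<\sigma_1<\sigma_1^*&&\text{if }ab<1,\\
\max\{\sigma_1^*,\ \mu_1+(ab-1)\sigma_1^*\}&<\sigma_1<a\sigma_2^*&&\text{if }ab>1.
\end{aligned}
\end{equation}
\end{theo}

The necessity of (iv) follows from the next result, which is not limited to \eqref{region}.

\begin{theo}\label{over}
Write $\pi=n\theta+\omega$ with $n\in\mathbb N$ and $0\le\omega<\theta$. Assume that either
\begin{itemize}
\item[(a)] $a,b>1$, and $\omega=0$ or $\omega>\min\{\varphi,\theta-\varphi\}$; or
\item[(b)] $ab\le1$, and neither (U1) nor (U2) holds.
\end{itemize}
Then $\psi$ attains a global extremum outside the closed interval with endpoints $\psi_\pm$. Consequently there is a degenerate radial solution, and there is an open arc of flux pairs each carrying at least two radial solutions not related by scaling.
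\end{theo}

For the problem studied in \cite{pt} we obtain the following. Statement numbers and comments on \cite{pt} refer to its arXiv version.

\begin{coro}\label{sym}
Let $\tau_1=\tau_2=\tau$, $N_1=N>0$ and $N_2=0$. Let $\tau_*$ be the root in $(\frac12,\frac1{\sqrt2})$ of
\[
2(1-2\tau^2)(N+1+2\tau)=N+1 .
\]
\begin{itemize}
\item[(a)] If $0<\tau\le\tau_*$ and $\tau\ne\frac12$, each pair satisfying \eqref{arc} and \eqref{range} carries exactly one radial solution up to scaling. These solutions are non-degenerate, and there are no other radial solutions.
\item[(b)] If $\tau_*<\tau\le\frac1{\sqrt2}$, both uniqueness and non-degeneracy fail.
\item[(c)] For every $\tau\in(\tau_*,1)$, some of the flux pairs listed in \cite[Theorem 4.12]{pt} carry no radial solution.
\end{itemize}
\end{coro}

The range in (a) is due to Poliakovsky and Tarantello, who denote $\tau_*$ by $\tau_1^{(2)}$. Uniqueness and non-degeneracy were conjectured in \cite[Remark 4.9]{pt} for $\tau\le\tau_0=\big(N+1+\sqrt{(N+1)^2+4}\big)^{-1}$.

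The discrepancy in (c) comes from Claim 3 in the proof of \cite[Theorem 4.16]{pt}. There, a positive lower bound for the mass outside a ball of radius $R$ is used for all large $R$, although for each fixed solution this mass tends to zero. The argument thereby misses the fourth and later bubbles.

\begin{remark}
We do not compute the extremal value in Theorem \ref{over}. Outside \eqref{region} we obtain the limits, and an obstruction to uniqueness when $a,b>1$, but no full classification. We make no claim about non-radial solutions.
\end{remark}

\section{Some Useful Facts}

Set $t=2\log r$, denote $d/dt$ by a dot, and let
\[
x_i=\tfrac18r^{2\mu_i}e^{v_i},\qquad f_i=\int_{-\infty}^tx_i,\qquad
A=\int_{-\infty}^tf_2x_1,\qquad B=\int_{-\infty}^tf_1x_2 .
\]
With $p_i=p_i(f)$ as in \eqref{pE}, problem \eqref{sys} becomes
\begin{equation}\label{ode}
\dot f_i=x_i,\qquad \dot x_i=p_ix_i,\qquad f(-\infty)=0,\qquad f(+\infty)=\sigma .
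\end{equation}
Integration gives
\begin{equation}\label{AB}
x_1=f_1(\mu_1-f_1)+aA,\qquad x_2=f_2(\mu_2-f_2)+bB,\qquad A+B=f_1f_2,
\end{equation}
and hence $bx_1+ax_2=E(f)$. By strict concavity of $E$,
\begin{equation}\label{stop}
E(q)=0,\ \ p_1(q),p_2(q)\le0\quad\Longrightarrow\quad
\{f:\ f_1\ge q_1,\ f_2\ge q_2,\ E(f)\ge0\}=\{q\}.
\end{equation}
We shall often exchange the two components. This swaps $a$ with $b$ and $\mu_1$ with $\mu_2$. It replaces $\varphi,\psi,\alpha$ by $\theta-\varphi$, $\theta-\psi$, $-\alpha\mu_1/\mu_2$.

\begin{lemma}\label{basic}
For each $\alpha$ the solution is global and its flux pair satisfies \eqref{arc}. The function $\psi$ is $C^1$, and the solution is degenerate if and only if $\psi'(\alpha)=0$.
\end{lemma}

\begin{proof}
The usual contraction argument gives a local solution, depending smoothly on $e^{-\alpha}\ge0$. Since $E(f)>0$, both $f$ and $x$ are bounded. So the solution is global and $f$ increases to a limit $\sigma$.

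Integrability of $x_i$ gives $E(\sigma)=0$ and $p_i(\sigma)\le0$. By \eqref{xi}, the $p_i(\sigma)$ do not both vanish. Suppose, say, that $p_1(\sigma)=0>p_2(\sigma)$. Then $p_1\ge-a\int_t^\infty x_2$, and the right side decays exponentially. So $x_1$ stays away from zero as $t\to+\infty$, which is impossible. This proves \eqref{arc}.

By \eqref{stop} and continuous dependence, $f(t,\alpha')$ stays near $\sigma(\alpha)$ for all large $t$ and all $\alpha'$ near $\alpha$. Thus $x_i$ decays exponentially, locally uniformly in $\alpha$. The functions $y_i=\partial_\alpha\log x_i$ and $\eta_i=\partial_\alpha f_i$ solve the linearised system
\begin{equation}\label{lin}
\dot\eta_i=x_iy_i,\qquad \dot y_1=-2\eta_1+a\eta_2,\qquad \dot y_2=b\eta_1-2\eta_2 .
\end{equation}
By Gronwall's lemma, $y=O(t)$ as $t\to+\infty$, locally uniformly in $\alpha$. Hence $\sigma$ is $C^1$ and $\sigma'=\eta(+\infty)$.

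The solutions of the linearised system that are bounded at $-\infty$ are spanned by $y$ and the scaling solution $(p_1,p_2)$. If $\sigma'\ne0$, then $\dot y$ has a non-zero limit and $y$ is unbounded. If $\sigma'=0$, then $\dot y$ decays exponentially and $y$ is bounded.
\end{proof}

We now reduce \eqref{lin} to one equation. Put $\rho=x_1x_2$ and $P=p_1+p_2=\dot\rho/\rho$, and define
\[
\cL g=\ddot g-P\dot g+(bx_1+ax_2)g .
\]
Since $\dot P=(b-2)x_1+(a-2)x_2$, we have
\begin{equation}\label{Q}
\cL\rho=Q\rho,\qquad Q=2(b-1)x_1+2(a-1)x_2 .
\end{equation}

\begin{lemma}\label{scalar}
If the solution is degenerate, there is $h\not\equiv0$ such that $\cL h=0$ and both $h/\rho$ and $\dot h/\rho$ are bounded on $\R$.
\end{lemma}

\begin{proof}
By \eqref{lin}, the functions $(p_1\eta_1-x_1y_1)/a$ and $(x_2y_2-p_2\eta_2)/b$ both have derivative $x_2\eta_1-x_1\eta_2$. Both vanish at $-\infty$, so they are the same function $h$. Substituting $x_1y_1=p_1\eta_1-ah$ and $x_2y_2=p_2\eta_2+bh$, we get
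\[
\ddot h=p_2x_2\eta_1-p_1x_1\eta_2+x_1x_2(y_1-y_2)=P\dot h-(bx_1+ax_2)h .
\]
As $t\to-\infty$ we have $y\to(0,-1)$. So $\dot h\sim\rho/\mu_2$ and $h\sim\rho/(\mu_2(\mu_1+\mu_2))$. In the degenerate case $y$ is bounded, and $\eta_i=-\int_t^\infty x_iy_i=O(x_i)$ as $t\to+\infty$. Therefore $h(+\infty)=0$, $\dot h=O(\rho)$ and $h=O(\rho)$.
\end{proof}

\begin{lemma}\label{sturm}
Let $g,\dot g\to0$ as $t\to\pm\infty$. Suppose $\cL g=\Xi g$, where $\Xi\le0$ on $\R$ and $\Xi<0$ for large $|t|$. Then the solution is non-degenerate if $g>0$. The same is true if $g$ has exactly one zero and $Q>0$.
\end{lemma}

\begin{proof}
Otherwise take $h$ from Lemma \ref{scalar}. The function $\Omega=(g\dot h-h\dot g)/\rho$ satisfies
\begin{equation}\label{wr}
\dot\Omega=-h\,\cL g/\rho,\qquad \Omega(\pm\infty)=0 .
\end{equation}
Let $(t',t'')$ be a component of $\{h\ne0\}$, and suppose that $g$ has no zero in it. Changing signs, we may assume $g,h>0$ there. Then $\Omega$ is non-decreasing and $\Omega(t')\ge0\ge\Omega(t'')$. So $\Omega$ and $\Xi$ vanish on $(t',t'')$. This interval is therefore bounded, and $g$ vanishes at both its ends, a contradiction.

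Thus each component contains a zero of $g$, which is impossible if $g>0$. If $g$ has exactly one zero, it follows that $h$ has none. But \eqref{wr}, with $\rho$ in place of $g$, gives $\int_\R Qh=0$. This is impossible if $Q>0$.
\end{proof}

\section{Proof of the Main Results}

We first describe the limit of the curve $t\mapsto f(t)$ as $\alpha\to+\infty$. Starting from $q^0=0$, we build a polygonal path. Let $i=1$ for odd $k$ and $i=2$ for even $k$, and put $\nu_k=p_i(q^{k-1})$. If $\nu_k>0$, obtain $q^k$ by adding $\nu_k$ to the $i$-th coordinate of $q^{k-1}$. Otherwise stop.

Each side represents one bubble. Along the $k$-th side, $p_i$ goes from $\nu_k$ to $-\nu_k$, so all vertices lie on $\{E=0\}$. The first values are
\begin{equation}\label{nu}
\nu_1=\mu_1,\quad \nu_2=\sigma_2^*,\quad \nu_3=a\sigma_2^*-\mu_1,\quad \nu_4=\mu_2-(2-ab)\sigma_2^* .
\end{equation}

In the coordinate \eqref{xi}, the origin is $\xi=\varphi$. Horizontal and vertical sides act as $\xi\mapsto-\xi$ and $\xi\mapsto2\theta-\xi$. So $\xi(q^k)$ equals $\varphi+k\theta$ for even $k$ and $-\varphi-(k-1)\theta$ for odd $k$, and $\nu_k$ is a positive multiple of $\sin(\varphi+(k-1)\theta)$. The path therefore has
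\[
n_+=\lceil(\pi-\varphi)/\theta\rceil
\]
sides. It ends at $\xi=\pi+\psi_+$, where
\begin{equation}\label{psiplus}
\psi_+=\begin{cases}
\varphi+n_+\theta-\pi\in[0,\theta),&n_+\text{ even},\\
\pi-\varphi-(n_+-1)\theta\in(0,\theta],&n_+\text{ odd}.
\end{cases}
\end{equation}
In both cases $\psi_+=\operatorname{dist}(\varphi-\pi,2\theta\mathbb Z)$. We denote by $n_-$ the number of sides after exchanging the components.

\medskip
\noindent\textbf{Proof of Theorem \ref{limits}.}
Parametrise the solutions by $s=f_1+f_2$. Since $dx_i=p_i\,df_i$, the functions $f$ and $x$ are uniformly Lipschitz in $s$. Any sequence $\alpha_j\to+\infty$ thus has a subsequence along which they converge uniformly.

The limit curve is monotone, satisfies $x_i\ge0$ and $dx_i=p_i\,df_i$, and ends at a point where $E=0$ and $p_1,p_2\le0$. Wherever $x_1+x_2>0$ it solves
\[
\frac{df_i}{ds}=\frac{x_i}{x_1+x_2},\qquad \frac{dx_i}{ds}=\frac{p_ix_i}{x_1+x_2}.
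\]
So if one $x_i$ vanishes, it stays zero as long as the other is positive.

By continuous dependence on $e^{-\alpha}$, the limit begins with the first side. Suppose it has reached $q^k$ with $k<n_+$, and say $k$ is odd. There $x=0$ and $p_1<0<p_2$, so the curve continues. The conditions $x_1\ge0$ and $dx_1=p_1\,df_1$ keep $f_1$ constant for a while. Hence $x_2$ becomes positive, and the curve runs vertically until $x_2=0$ again, which happens at $q^{k+1}$.

At $q^{n_+}$ the curve stops, by \eqref{stop}. So the limit is the polygonal path, and $\psi(\alpha)\to\psi_+$. Exchanging the components, the limit at $-\infty$ is $\theta-\operatorname{dist}(\theta-\varphi-\pi,2\theta\mathbb Z)=\psi_-$. \qed

\medskip
We also record the order of the two limits. We have
\[
\cos\frac{\pi\psi_+}{\theta}-\cos\frac{\pi\psi_-}{\theta}=2\sin\frac{\pi\varphi}\theta\,\sin\frac{\pi^2}\theta .
\]
Thus, with $\pi=n\theta+\omega$ as in Theorem \ref{over},
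\begin{equation}\label{order}
\psi_-=\psi_+\ \text{ if }\omega=0,\qquad (-1)^n(\psi_--\psi_+)>0\ \text{ if }\omega>0 .
\end{equation}

We turn to non-degeneracy. In the next two propositions the standing assumptions of Theorem \ref{main} are in force, and we write $m=ab$.

\begin{prop}\label{easy}
Under (U1), (U2) or (U3), every radial solution is non-degenerate.
\end{prop}

\begin{proof}
\emph{Case (U1).} Here $Q<0$, so Lemma \ref{sturm} applies with $g=\rho$.

\emph{Case (U2).} We may assume $b>1$ and $b\sigma_1^*\le\mu_2$, that is, $b\mu_1\le(1-m)\mu_2$. Then $m<1$ and $a<1$. Put $u=\mu_2-f_2$, $R=u-f_1$ and $g=\exp\int_0^tR$. By \eqref{AB} we have $\sigma_2>\mu_2$, so $R(-\infty)>0>R(+\infty)$ and $g,\dot g$ vanish at $\pm\infty$. Using \eqref{AB} again,
\begin{align*}
\Xi=\cL g/g&=(b-1)x_1+(a-1)x_2+R(R-P)\\
&=(b\sigma_1^*-\mu_2)f_1+u\,[(2-b-m)f_1-\mu_1]-(b-a)B .
\end{align*}
It suffices to show that $\Xi<0$.

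Suppose first that $u\ge0$. From \eqref{AB},
\[
\frac d{dt}\big[uA-b(\mu_1-f_1)B\big]=x_2\,[(1-b)x_1+(m-1)A]<0 .
\]
So $b(\mu_1-f_1)B>uA\ge0$. Hence $f_1<\mu_1$, and $\Xi<0$ because $2-b-m<1$.

At times when $u<0$, the inequality $x_2>0$ gives $bB>\mu_2|u|$. It follows that $f_1$ never reaches $\mu_2/b$. Indeed, at such a time $B+f_1u>0$ whatever the sign of $u$, and
\[
x_1=f_1(\sigma_1^*-f_1)-a(B+f_1u)
\]
would be negative. Now, when $u<0$,
\[
\Xi<|u|\,\big[\mu_1-(2-b-m)f_1-(b-a)\mu_2/b\big].
\]
The bracket is affine in $f_1$. It is at most $(1-b)(1+a)\mu_2/b<0$ at $f_1=0$, and at most $(a-1)\mu_2/b<0$ at $f_1=\mu_2/b$. So $\Xi<0$ here too.

\emph{Case (U3).} For arbitrary $a,b$, consider
\begin{equation}\label{g}
g=x_1x_2^{1/b}\,\ell,\qquad \ell=bp_1+2p_2 .
\end{equation}
Since $\dot\ell=-(4-m)x_2$ and $\ell(-\infty)>0>\ell(+\infty)$, the function $g$ has exactly one zero. Also $g,\dot g$ vanish at $\pm\infty$. With $S=p_1+p_2/b$ we have
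\[
\ddot\ell+(2S-P)\dot\ell=\ell\dot\ell/b,\qquad \dot S=-x_1+(a-2/b)x_2 .
\]
Hence $\cL g=\Xi g$ with $\Xi=\dot\ell/b+\dot S+S(S-P)+bx_1+ax_2$, that is,
\begin{equation}\label{Xi}
\Xi=(b-1)x_1-\frac{3(2-m)}b\,x_2-\frac{b-1}{b^2}\,p_2(bp_1+p_2).
\end{equation}
Under (U3) we may assume $b=1<a<2$. Then $\Xi<0$ and $Q>0$, so Lemma \ref{sturm} applies.
\end{proof}

Under (U4), the function \eqref{g} need not work for every solution. We show that whenever it fails, the function obtained by exchanging the components works.

\begin{prop}\label{hard}
Under (U4), every radial solution is non-degenerate.
\end{prop}

\begin{proof}
By \eqref{nu}, $n_+=n_-=3$. The inequalities in (U4) can be written as
\[
(m-1)\mu_1\le(2-m)a\mu_2,\qquad (m-1)\mu_2\le(2-m)b\mu_1 .
\]
Their product gives $(m-1)^2\le m(2-m)^2$, which forces $m<\frac{14}9$. Put
\[
\kappa_1=\frac{2(b-1)}{(2-m)(2b+1)},\qquad
\delta_1=\frac{\kappa_1}{1+\kappa_1}=\frac{2(b-1)}{b(6-a-2m)},
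\]
and define $\kappa_2,\delta_2$ by exchanging $a$ and $b$. Since $2-m>\frac49$ and $b<\frac{14}9$,
\begin{equation}\label{delta}
\delta_1<\tfrac25,\qquad\text{and}\qquad \delta_1<\tfrac13\ \text{ if }b\le\tfrac75 .
\end{equation}
Let $F=f_1-\mu_1$, $Y=\sigma_2^*-f_2$ and $G=\mu_1f_2-B$. By \eqref{AB},
\begin{equation}\label{FYG}
\begin{gathered}
x_1=F(af_2-f_1)+aG,\qquad x_2=f_2Y-bG,\qquad A=Ff_2+G,\\
p_2=bF+Y-f_2,\qquad \dot G=-x_2F .
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Claim 1.} \emph{The function $T=x_2F-(\mu_1-Y)G$ is positive, and}
\begin{equation}\label{Tlow}
T\ge\frac{(b-1)\,x_2F^2}{a(2-b)\sigma_2^*}\qquad\text{\emph{as long as} }Y\ge0 .
\end{equation}
\emph{Moreover $\sigma_2>\sigma_2^*$, and likewise $\sigma_1>\sigma_1^*$.}

\smallskip
Both $T$ and $x_2F^2+aG^2$ vanish at $-\infty$. From \eqref{FYG},
\begin{align*}
\dot T&=x_2\,[(b-1)F^2+(a-1)A],\\
\frac d{dt}(x_2F^2+aG^2)&=x_2F^2\,[\mu_2+2(a-1)f_2-(2-b)f_1].
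\end{align*}
So $T>0$. While $Y\ge0$, the last bracket is at most $a(2-b)\sigma_2^*$ by (U4). Comparing the two derivatives gives \eqref{Tlow}.

At $+\infty$ we have $bG=\sigma_2Y$ and $T>0$, so $Y(+\infty)\notin[0,\mu_1]$. This value is continuous in $\alpha$. It tends to $0$ as $\alpha\to+\infty$, because $n_+=3$. Hence it is always negative.

\medskip
\noindent\textbf{Claim 2.} \emph{The solution is non-degenerate if one of the following holds:}
\begin{equation}\label{alt}
x_2\ge\delta_1f_2(\sigma_2^*-f_2)\ \text{ on }\R,\qquad
x_1\ge\delta_2f_1(\sigma_1^*-f_1)\ \text{ on }\R .
\end{equation}

By symmetry we consider the first. Expanding \eqref{pE}, we find
\[
bE-p_2(bp_1+p_2)=2f_2Y-(2-m)f_2^2+\mu_2(2f_2-\sigma_2^*).
\]
This is at most $2f_2Y$, since $\mu_2(2f_2-\sigma_2^*)\le\mu_2f_2^2/\sigma_2^*\le(2-m)f_2^2$. Inserting $bx_1=E-ax_2$ in \eqref{Xi}, we obtain
\[
b\,\Xi\le\frac{2(b-1)}b\,f_2Y-(6-a-2m)x_2\le0 .
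\]
By \eqref{Xi}, the limits of $\Xi$ at $\pm\infty$ are negative. Since $Q>0$, Lemma \ref{sturm} applies to \eqref{g}.

\medskip
\noindent\textbf{Claim 3.} \emph{Every radial solution satisfies one of the inequalities \eqref{alt}.}

\smallskip
Suppose both fail. On the interval where $Y>0$, consider the quotient $x_2/(f_2Y)$. By Claim 1 it tends to $+\infty$ at the right end. At $-\infty$ it tends to $\mu_2/\sigma_2^*$. This exceeds $\delta_1$, because (U4) gives
\[
\kappa_1b\mu_1\le\frac{2b(b-1)}{2b+1}\,\sigma_1^*<\frac{m-1}a\,\sigma_1^*\le\mu_2 .
\]
So the quotient attains a minimum $\chi<\delta_1$ at some time $t_1$. In the same way, $x_1/(f_1(\sigma_1^*-f_1))$ attains on $\{f_1<\sigma_1^*\}$ a minimum $\chi'<\delta_2$ at some time $t_2$. The assumptions are symmetric, so we may suppose $t_2\le t_1$. System \eqref{ode} is invariant under $(\mu,f,x,t)\mapsto(\lambda\mu,\lambda f,\lambda^2x,t/\lambda)$, so we may also suppose $\sigma_2^*=1$.

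At $t_2$ we have $x_1=\chi'f_1(\sigma_1^*-f_1)$ and $p_1=\chi'(\sigma_1^*-2f_1)$. With $c=\mu_1-\frac{\chi'}{1-\chi'}a\mu_2$, these relations read
\[
aA=(1-\chi')f_1(f_1-c),\qquad af_2=(1-\chi')(2f_1-c).
\]
Hence, at $t_2$,
\[
\frac B{f_2}=f_1-\frac A{f_2}=\frac{f_1^2}{2f_1-c}\ge c\ge\mu_1-\kappa_2a\mu_2 .
\]
The function $B/f_2$ increases, being a running average of $f_1$. Since $\mu_2\le2-m$, we get
\begin{equation}\label{K}
\frac{bG}{f_2}(t_1)\le m\kappa_2\mu_2\le K:=\frac{2m(a-1)}{2a+1}.
\end{equation}

From now on all functions are evaluated at $t_1$. There $x_2=\chi f_2Y$ and $p_2=\chi(Y-f_2)$. So \eqref{FYG} gives
\begin{equation}\label{at}
bG=(1-\chi)f_2Y>0,\qquad bF=(1-\chi)(1-2Y),\qquad \frac{x_2F}G=\chi(1-2Y).
\end{equation}
In particular, \eqref{K} says that $(1-\chi)Y\le K$. Put $D=\chi-\frac{b-1}b$. Using $1-2\chi\le(1-\chi)^2$ and $b\mu_1=1-\mu_2\ge m-1$, we obtain
\[
\frac TG=\chi+(1-2\chi)Y-\mu_1\le\chi+K(1-\chi)-\frac{m-1}b=(1-K)D-\frac{a-1}{2a+1}.
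\]
Here $(2a+1)(1-K)=3-2(m-1)(a-1)\in(0,3)$. Together with $T/G>0$ and $\chi<\delta_1$, this yields
\begin{equation}\label{final}
\frac{a-1}3+\frac TG\le D<\delta_1-\frac{b-1}b=\frac{\delta_1}2\,(a+2m-4).
\end{equation}

Suppose $b\le\frac75$. Then $2m\le a+2$. This follows from $m<\frac{14}9$ if $a\ge\frac{10}9$, and from $m\le\frac75a$ otherwise. By \eqref{delta}, the right side of \eqref{final} is at most $\frac{a-1}3$, which contradicts $T/G>0$.

Suppose $b>\frac75$. Then $a<\frac{10}9$, so $K<\frac{28}{243}<\frac3{25}$. Since $D>0$, we have $\frac27<\chi<\frac25$, and hence $Y\le K/(1-\chi)<\frac15$. By \eqref{Tlow} and \eqref{at},
\[
\frac TG\ge\frac{b-1}{m(2-b)}\,\chi(1-\chi)(1-2Y)^2>\frac37\cdot\frac{10}{49}\cdot\frac9{25}>\frac1{45}.
\]
But $a+2m-4<a-1+\frac19$, so the right side of \eqref{final} is less than $\frac{a-1}5+\frac1{45}$. This is again a contradiction.

Claims 2 and 3 prove the proposition.
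\end{proof}

For sharpness, we determine the side from which $\psi$ approaches its limit.

\begin{lemma}\label{side}
Let $n_+\ge3$ and $a>1$. If $n_+\ge4$, assume also $b>1$. Then
\[
(-1)^{n_+}\big(\psi(\alpha)-\psi_+\big)>0\qquad\text{for all large }\alpha .
\]
\end{lemma}

\begin{proof}
To the $k$-th side of the polygonal path we attach a function $G_k(t)$, defined by
\[
ab\,G_k=\begin{cases}
E(c,f_2)-ax_2&\text{if the side lies on }f_1=c,\\
E(f_1,d)-bx_1&\text{if the side lies on }f_2=d.
\end{cases}
\]
If $q^k=(c,d)$, then $E(q^k)=0$ and $E(f)=bx_1+ax_2$ give
\begin{equation}\label{chain}
G_k+G_{k+1}=-(f_1-c)(f_2-d).
\end{equation}
We write the argument for vertical sides, the horizontal ones being symmetric. With $\zeta=c-f_1$ we have $\dot G_k=x_2\zeta$ and $aG_k=x_1+p_1\zeta-\zeta^2$. Therefore
\begin{equation}\label{Geq}
\ddot G_k-(P-\zeta)\dot G_k+ax_2G_k=0 .
\end{equation}

\noindent\textbf{Claim.} \emph{Let $2\le k<n_+$, and shift time so that $f_1+f_2$ takes at $t=0$ its value at the midpoint of the $k$-th side. There is $L$ such that $G_k$ has a zero in $[-L,L]$ for all large $\alpha$.}

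\smallskip
If not, there are $\alpha_j\to+\infty$ for which $G_k$ has no zero in $[-j,j]$. By the proof of Theorem \ref{limits}, $(f,x)$ converges locally uniformly to a solution of the differential equations in \eqref{ode} that runs along the side, with $x_1\equiv0$ and $\zeta\equiv0$. We mark its quantities by bars. Normalising $\pm G_k$ by its Cauchy data at $0$ and passing to the limit in \eqref{Geq}, we obtain a positive solution on $\R$ of
\[
\ddot H-\bar P\dot H+a\bar x_2H=0 .
\]
A second solution is $\bar p_1$, which increases from $-\nu_{k-1}<0$ to $\nu_{k+1}>0$.

Let $\bar\rho=\exp\int_0^t\bar P$. Then $H\dot{\bar p}_1-\bar p_1\dot H=\gamma\bar\rho$ for a constant $\gamma$, and evaluating at the zero of $\bar p_1$ shows $\gamma>0$. So $H/\bar p_1$ has derivative $-\gamma\bar\rho/\bar p_1^2$. As this quotient is negative near $-\infty$ and positive near $+\infty$, the function $\bar\rho$ is integrable at both ends. Hence $t\mapsto\int_0^t1/\bar\rho$ maps $\R$ onto $\R$. But $w=H/\bar\rho$ satisfies
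\[
\frac d{dt}(\bar\rho\,\dot w)=-2(a-1)\,\bar x_2\,\bar\rho\,w<0 .
\]
So, in the new variable, $w$ is positive and strictly concave on the whole line. This is impossible, and the claim follows.

\smallskip
For large $\alpha$ the zeros $t_k$ given by the claim satisfy $t_2<\dots<t_{n_+-1}$. We have $G_2(-\infty)=0$. Suppose inductively that $G_k$ is non-negative at some time in $[-\infty,t_k)$, and let $q^k=(c,d)$.

Since $\dot G_k=x_2(c-f_1)$ and $f_1$ increases, we must have $f_1(t_k)>c$. It follows that $G_k(+\infty)<0$. Also $E(c,f_2)=ax_2>0$ at $t_k$, so $f_2(t_k)<d$. By \eqref{chain}, $G_{k+1}(t_k)>0$, which continues the induction. We conclude that $G_{n_+-1}(+\infty)<0$.

Let $n_+$ be odd and $q^{n_+-1}=(c,d)$. Then $E(c,\sigma_2(\alpha))<0$ and $\sigma_2(\alpha)\to d$. Since $d$ is the larger root of $E(c,\cdot)$, we get $\sigma_2(\alpha)>d$, that is, $\psi(\alpha)<\psi_+$. If $n_+$ is even, the same reasoning shows that $\sigma_1(\alpha)$ exceeds its limit, that is, $\psi(\alpha)>\psi_+$.
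\end{proof}

\noindent\textbf{Proof of Theorem \ref{over}.}
We have $n_+=n+1$ if $\omega>\varphi$, and $n_+=n$ otherwise.

In case (a), $n\ge3$. After exchanging the components if necessary, $\omega=0$ or $n_+=n+1$.

In case (b), we may assume $a>1$ and $a\sigma_2^*>\mu_1$. Then $n_+=3$, by \eqref{nu} and $\theta\ge\frac\pi3$. If $ab=1$ then $\omega=0$, and if $ab<1$ then $n=2$. So again $\omega=0$ or $n_+=n+1$.

In both cases Lemma \ref{side} and \eqref{order} place $\psi(\alpha)$, for large $\alpha$, outside the closed interval with endpoints $\psi_\pm$. So $\psi$ has a global extremum outside that interval. The corresponding solution is degenerate by Lemma \ref{basic}. Every value strictly between this extremum and the nearer of $\psi_\pm$ is taken at least twice. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
If (iv) holds, Propositions \ref{easy} and \ref{hard} give (iii). By Lemma \ref{basic}, $\psi$ is then strictly monotone. This gives (ii) and, with Theorem \ref{limits}, also (i). We have $n_\pm\in\{2,3\}$ for $ab<1$ and $n_\pm\in\{3,4\}$ for $1<ab<2$. So \eqref{range} follows from \eqref{nu}, its exchanged version, and \eqref{order}.

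Suppose (iv) fails. If $ab\le1$, we are in case (b) of Theorem \ref{over}. Otherwise $a,b>1$. If $ab=2$, then $\omega=0$. If $ab<2$, then $n=3$, and by \eqref{nu} the failure of (U4) means that $n_+=4$ or $n_-=4$, that is, $\omega>\min\{\varphi,\theta-\varphi\}$. So Theorem \ref{over} always applies, and (i), (ii), (iii) all fail. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{sym}.}
For $\tau<\frac12$, condition (U1) holds. Let $\tau>\frac12$. Since $\mu_1/\sigma_1^*>\mu_2/\sigma_2^*$, condition (U4) reduces to $\mu_1\le(2-4\tau^2)\sigma_1^*$, that is,
\[
\Big(2\tau-\frac1{2\tau}\Big)(N+1+2\tau)\le1 .
\]
The left side increases with $\tau$, and equality holds at $\tau_*$. So (a) and (b) follow from Theorem \ref{main}.

For (c), let $\tau^*\in(\tau_*,\frac1{\sqrt2})$ be the value at which $\mu_2=(2-4\tau^2)\sigma_2^*$. It is called $\tau_1^{(1)}$ in \cite{pt}. In terms of $\psi$, the interval in \cite[Theorem 4.12]{pt} has left endpoint $0$ for $\tau>\tau_*$, and is all of $(0,\theta)$ for $\tau\ge\tau^*$.

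If $\tau_*<\tau<\tau^*$, then $n_+=3$ and $n_-=4$. By \eqref{psiplus} and its exchanged version, both $\psi_\pm$ are positive, so $\inf\psi>0$.

If $\tau\ge\tau^*$, the range of $\psi$ can be $(0,\theta)$ only if $\{\psi_+,\psi_-\}=\{0,\theta\}$. This would give $\varphi\pm\pi\in\theta\mathbb Z$, hence $2\varphi=\theta$ and $N=0$, contrary to assumption. \qed

\begin{thebibliography}{99}

\bibitem{bp} L. Battaglia, A. Pistoia, \emph{A unified approach of blow-up phenomena for two-dimensional singular Liouville systems}, arXiv:1607.00427.

\bibitem{bog} O. I. Bogoyavlensky, \emph{On perturbations of the periodic Toda lattice}, Comm. Math. Phys. 51 (1976).

\bibitem{ci} D. Chae, O. Yu. Imanuvilov, \emph{The existence of non-topological multivortex solutions in the relativistic self-dual Chern--Simons theory}, Comm. Math. Phys. 215 (2000).

\bibitem{clz} Z. Cheng, H. Li, L. Zhang, \emph{Radial symmetry and nondegeneracy for singular Liouville systems with small singular exponents}, arXiv:2611.03456.

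\bibitem{det} J. Dolbeault, M. J. Esteban, G. Tarantello, \emph{Multiplicity results for the assigned Gauss curvature problem in $\R^2$}, Nonlinear Anal. 70 (2009).

\bibitem{ggw} F. Gladiali, M. Grossi, J. Wei, \emph{On a general $SU(3)$ Toda system}, Calc. Var. Partial Differential Equations (2015); arXiv:1407.7217.

\bibitem{gud} S. B. Gudnason, \emph{Non-Abelian Chern--Simons vortices with generic gauge groups}, Nuclear Phys. B 821 (2009), 151--169.

\bibitem{jw} J. Jost, G. Wang, \emph{Classification of solutions of a Toda system in $\R^2$}, Int. Math. Res. Not. (2002), 277--290.

\bibitem{lin} C.-S. Lin, \emph{Uniqueness of solutions to the mean field equations for the spherical Onsager vortex}, Arch. Ration. Mech. Anal. 153 (2000).

\bibitem{lwy} C.-S. Lin, J. Wei, D. Ye, \emph{Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources}, Invent. Math. 190 (2012), 169--207.

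\bibitem{lz1} C.-S. Lin, L. Zhang, \emph{Profile of bubbling solutions to a Liouville system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 117--143.

\bibitem{lz2} C.-S. Lin, L. Zhang, \emph{Classification of radial solutions to Liouville systems with singularities}, arXiv:1302.3866.

\bibitem{nie} Z. Nie, \emph{Classification of solutions to Toda systems of types $C$ and $B$ with singular sources}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{pt0} A. Poliakovsky, G. Tarantello, \emph{On a planar Liouville-type problem in the study of selfgravitating strings}, J. Differential Equations 252 (2012), 3668--3693.

\bibitem{pt} A. Poliakovsky, G. Tarantello, \emph{On non-topological solutions for planar Liouville systems of Toda-type}, Comm. Math. Phys. 347 (2016); arXiv:1508.00149.

\end{thebibliography}

\end{document}
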